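\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fexit}{\textsc{FindExit}}
\newcommand{\expand}{\textsc{Expand}}
\newcommand{\idx}{\textsc{Index}}
\newcommand{\nbr}{\textsc{Neighbor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ot}{\widetilde O}

\title{Incremental Directed Minimum Cut\\ in Linear Time per Unit of Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maintain an exact global minimum cut of an $n$-vertex directed graph under $m$ edge insertions, up to value $k$, in $O(km)$ total time. The algorithm is deterministic. It improves the $O(km\log n)$ bound of Saranurak, Xie and Zhou, and its amortized update time is constant for every fixed $k$.

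We also show what a polynomial improvement would require. In dense simple graphs with $k=n^{\Omega(1)}$, such an improvement exists if and only if online matrix-vector multiplication has a truly subcubic algorithm. In this regime our reduction gives, unconditionally, randomized total time $kn^2/2^{\Omega((\log n)^{1/4})}$.
\end{abstract}

\section{Introduction}

The edge connectivity $\lambda$ of a directed graph $G=(V,E)$ is the least number of edges whose removal leaves a graph that is not strongly connected. A set of $\lambda$ such edges is a \emph{global minimum cut}. We consider the \emph{incremental} problem: edges arrive one at a time, and after each arrival we must hold a global minimum cut or know that $\lambda\ge k$. We write $n\ge2$ for the number of vertices and $m\ge n$ for the number of insertions. Parallel edges are allowed unless we say that the graph is simple.

For static graphs, Gabow~\cite{Gab95} decides whether $\lambda\ge k$ in $O(km\log n)$ time, with a refinement of the logarithm to $\log(n^2/m)$. Fleischmann, Li, Saranurak and Wang~\cite{FLSW26} recently gave a randomized $m^{1+o(1)}$-time algorithm, and their method has been extended to packing arborescences~\cite{FSWZ26}. These algorithms do not support insertions.

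Incremental algorithms were long known only for $k\le2$; see, e.g., \cite{GIP18}. Saranurak, Xie and Zhou~\cite{SXZ26} gave the first one for general $k$. They pause Gabow's algorithm whenever it finds a cut and resume it when the cut is destroyed, for a total time of $O(km\log n)$. The logarithm is inherited from Gabow's algorithm, which uses $O(\log n)$ rounds of augmentations for each unit of connectivity.

We replace these rounds by a single depth-first search.

\begin{theorem}\label{thm:main}
A deterministic word-RAM algorithm maintains a global minimum cut $C$ of a directed graph under $m$ edge insertions, or reports that $\lambda\ge k$, in $O(km)$ total time. More precisely, the time is $O(m\min\{k,\lambda+1\})$, where $\lambda$ is the final connectivity.

Together with $C$, the algorithm holds a vertex set $S$ and states which of $E(S,V\setminus S)$ and $E(V\setminus S,S)$ equals $C$.
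\end{theorem}

The cut $C$ is written out in full whenever it changes. The set $S$ is a contiguous segment of an array, so it can be listed in $O(|S|)$ time and membership takes $O(1)$ time. We change $S$ by moving the ends of the segment, and we do not bound the symmetric difference of consecutive sets.

\paragraph*{The dependence on $k$.}
Since the static problem takes almost-linear time, one would like to remove the factor $k$ as well. This question turns out to be governed by \emph{online matrix-vector multiplication} (OMv)~\cite{HKNS15}. In OMv we receive an $N\times N$ Boolean matrix and then $N$ vectors, and we must output each Boolean product before seeing the next vector.

\begin{theorem}\label{thm:omv}
Fix $0<\alpha\le1$ and let $k=\lceil n^\alpha\rceil$. Consider maintaining $\min\{\lambda,k\}$ in a simple directed graph under edge insertions.
\begin{enumerate}
\item[(a)] This can be done with high probability in $kn^2/2^{\Omega((\log n)^{1/4})}$ total time.
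\item[(b)] Randomized total time $O(kn^{2-\varepsilon})$ is possible for some $\varepsilon>0$ if and only if OMv can be solved in randomized time $O(N^{3-\delta})$ for some $\delta>0$.
\end{enumerate}
The algorithms we construct also hold one side of a minimum cut while $\lambda<k$.
\end{theorem}

The reduction from OMv works at every density (Section~\ref{sec:lower}). So under the OMv conjecture, which rules out time $O(N^{3-\delta})$, Theorem~\ref{thm:main} is optimal for simple graphs up to subpolynomial factors. None of our theorems assumes this conjecture, some hinted variants of which were recently refuted~\cite{AV26}. We do not prove an equivalence for sparse graphs.

\paragraph*{Related techniques.}
Our certificate of connectivity is Gabow's~\cite{Gab95}, and the idea of pausing a failed search comes from~\cite{SXZ26}. Our search contracts cycles as in path-based depth-first search~\cite{Gab00}. Gabow~\cite{Gab16} uses a related search to represent the minimum cuts once a certificate is known. We undo the contractions in the manner of Edmonds' branching algorithm~\cite{Edm67} and Frank's algorithm for covering intersecting families~\cite{Fra79}. What we add is a rule for scanning tree paths under which one search also yields the \emph{next} certificate, together with a linear-time schedule for that rule.

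\section{Overview}

Fix a root $a\in V$. For $X\subseteq V$, let $\rho(X)$ be the set of edges entering $X$. It is a \emph{rooted cut} if $\emptyset\ne X\subseteq V\setminus\{a\}$. Every cut of $G$ is a rooted cut of $G$ or of the reverse graph $G^{\mathrm{rev}}$, so we work with rooted cuts.

\paragraph*{Stages.}
Stage $j$ begins with $j$ edge-disjoint spanning trees certifying that all rooted cuts have size at least $j$. It must exhibit a cut of size $j$ for as long as one exists, and then produce $j+1$ trees. We spend $O(m)$ time on a stage.

\paragraph*{One search per stage.}
A rooted cut $\rho(B)$ has size $j$ exactly when no non-tree edge enters $B$ and $B$ is connected in every tree. If $B$ fails this test, there is a witness: a non-tree edge entering $B$, or an edge by which a tree path between two vertices of $B$ leaves $B$. We call the witness an \emph{exit}. The search follows exits and contracts the cycles they form. When the current set has no exit, it defines a minimum cut and the search waits for insertions.

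\paragraph*{From exits to a new tree.}
Once every vertex has been led to the root, dropping one exit from each contracted cycle leaves a new spanning tree. Some of its edges belong to old trees. Each of these is replaced there by the earlier exit on whose tree path it was found, which may need a replacement in turn. The difficulty is that all these exchanges take place at once, and exchanges that are valid separately can together disconnect a tree.

\paragraph*{Ordering the scans.}
We scan every tree path in reverse preorder. A scan may skip an edge taken by another scan only after that other scan has finished. This rule puts the exchanges in a triangular order, which makes them compatible. It also makes scans wait for one another. When two scans wait at the same edge, we let the one that must climb higher go first, since it does the other's work on that branch. The total cost of waiting is then linear.

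\paragraph*{Going below $km$.}
Apart from looking for non-tree exits, stage $j$ takes only $O((j+1)n)$ time. In dense graphs we find these exits with matrix-vector products. When $j$ is close to $n$, we switch to a small number of maximum flows, whose searches can be accelerated in the same way.

\section{Preliminaries}

We discard loops. Directions are ignored when we speak of trees, paths in trees, or connected sets. For a spanning tree $F$ and an edge $e$, let $P_F(e)$ be the path in $F$ between the ends of $e$. An edge lies \emph{inside} $X$ if both of its ends are in $X$.

\paragraph*{Complete intersections.}
Following Gabow~\cite{Gab95}, a \emph{complete $j$-intersection} is a union $T=T_1\sqcup\dots\sqcup T_j$ of $j$ edge-disjoint spanning trees in which every vertex other than $a$ has indegree $j$. We always store the partition into trees. Edges outside $T$ are \emph{free}. The empty set is a complete $0$-intersection.

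\begin{lemma}\label{lem:count}
Let $T$ be a complete $j$-intersection and $\emptyset\ne X\subseteq V\setminus\{a\}$. Then $|\rho(X)\cap T|\ge j$, with equality if and only if every $T_i[X]$ is connected.
\end{lemma}
\begin{proof}
We have $|\rho(X)\cap T|=\sum_{i=1}^j\bigl(|X|-|E(T_i[X])|\bigr)$. The $i$th term is the number of components of $T_i[X]$.
\end{proof}

\paragraph*{Simultaneous exchanges.}
We use the following standard fact; see also~\cite[Lemma~3.2]{SXZ26}.

\begin{lemma}\label{lem:exchange}
Let $F$ be a spanning tree, let $e_1,\dots,e_t\notin F$ be distinct, and let $g_p\in P_F(e_p)$ for each $p$. If $g_q\notin P_F(e_p)$ whenever $p<q$, then $F'=F-\{g_1,\dots,g_t\}+\{e_1,\dots,e_t\}$ is a spanning tree.
\end{lemma}
\begin{proof}
The $g_p$ are distinct, so $F'$ has $n-1$ edges. The ends of $g_p$ are joined by the path $P_F(e_p)-g_p+e_p$. Every edge of this path is in $F'$ or is some $g_q$ with $q<p$. By induction on $p$, the ends of every $g_p$ are connected in $F'$. Hence $F'$ is connected.
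\end{proof}

\paragraph*{Data structures on a fixed tree.}
We need two classical word-RAM results.

\begin{lemma}[\cite{HT84,GT85}]\label{lem:ds}
Given a rooted tree on $n$ vertices, any online sequence of $q$ of the following operations takes $O(n+q)$ deterministic time: find the lowest common ancestor of two vertices; mark an edge; find the highest vertex reachable from a given vertex along marked edges.
\end{lemma}

\section{A Stage in Linear Time}\label{sec:stage}

This section proves Theorem~\ref{thm:main}. Nearly all the work goes into a single stage.

\begin{theorem}[One Stage]\label{thm:stage}
Given a complete $j$-intersection of $G$, a deterministic algorithm maintains a rooted cut $\rho(B)$ of size $j$ under edge insertions for as long as one exists. When none is left, it outputs a complete $(j+1)$-intersection. Its total time is $O(m+(j+1)n)$.
\end{theorem}

Section~\ref{sec:framework} describes the search. Section~\ref{sec:exits} explains how exits are found and why a failure gives a cut. Section~\ref{sec:expand} builds the new intersection, and Section~\ref{sec:schedule} schedules the scans. Section~\ref{sec:proof} puts these together. The given trees $T_1,\dots,T_j$ are not modified until the search has ended.

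\subsection{Search Framework}\label{sec:framework}

We record vertices in an array in the order in which they are visited, starting with $a$. A prefix $R$ of this array is \emph{settled}. The rest is divided into consecutive \emph{blocks} $B_1,\dots,B_h$, which form a stack with top $B_h$. Every block $B_p$ with $p<h$ has an \emph{exit} $x(B_p)$, an edge with one end in $B_p$ and the other in $B_{p+1}$. The top block has no exit yet. The procedure $\fexit(B)$, defined below, returns either $\bot$ or an edge with exactly one end in $B$.

\begin{algorithm}[H]
\caption{Stage $j$}\label{alg:stage}
$R\gets\{a\}$\;
\While{$R\ne V$}{
  \lIf{the stack is empty}{push $\{v\}$ for an unvisited vertex $v$}
  let $B=B_h$ be the top block, and set $g\gets\fexit(B)$\;
  \eIf{$g=\bot$}{
    report $B$ and $\rho(B)$, and receive insertions until one of them enters $B$\;
  }{
    set $x(B)\gets g$, and let $w$ be the end of $g$ outside $B$\;
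    \uIf{$w$ is unvisited}{push $\{w\}$\;}
    \uElseIf{$w\in R$}{add all blocks on the stack to $R$ and empty the stack\;}
    \Else{let $B_p$ contain $w$, and replace $B_p,\dots,B_h$ by their union\;}
  }
}
call $\expand(B)$ for every maximal block $B$\;
\end{algorithm}

When $B_p,\dots,B_h$ are merged, we call them the \emph{children} of their union. Their exits join them in a cycle. The blocks created during the stage thus form a forest whose leaves are the singletons $\{v\}$, $v\ne a$. Every other block has at least two children, so there are fewer than $2n$ blocks. If two blocks intersect, the earlier one is contained in the later one.

The \emph{links} of a block $B$ are the exits of its proper descendants. By induction on the forest, the links of $B$ lie inside $B$ and connect it.

\subsection{Finding Exits}\label{sec:exits}

Root each $T_i$ at $a$ and number its vertices in preorder. The \emph{lower end} of an edge $g\in T_i$ is the end farther from $a$. The \emph{rank} $\rk(g)$ is the number of this end.

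When blocks are merged, we create a \emph{task} $\tau=(e,i)$ for every exit $e$ of a child and every $i\in\{1,\dots,j\}$ with $e\notin T_i$. Its purpose is to scan $P_\tau:=P_{T_i}(e)$. There are at most $2jn$ tasks. The \emph{tasks of $B$} are those whose edge $e$ is a link of $B$.

The highest vertex of $P_\tau$ is the \emph{apex} of $\tau$. The path consists of two \emph{branches}, which climb from the ends of $e$ to the apex; one of them may be empty. Ranks decrease as we climb a branch. All edges on the branch of the end with the larger preorder number outrank all edges on the other branch.

Tasks \emph{claim} tree edges. An edge is claimed at most once, and the task that claims it is its \emph{owner}. An edge is \emph{closed} once its owner has finished. The \emph{front} of an unfinished task $\tau$ is the edge of highest rank on $P_\tau$ that is neither closed nor owned by $\tau$. The rank of the front never increases. Only tasks of the top block can act, and they have two moves:
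\begin{itemize}
\item A task with no front may \textbf{finish}. All edges of its path are then closed.
\item A task whose front has no owner may \textbf{claim} its front.
\end{itemize}
A task whose front belongs to another unfinished task cannot move.

\paragraph*{The procedure.}
$\fexit(B)$ first goes through the free edges with head in $B$ that have not yet been examined in this stage. It returns the first one whose tail is outside $B$. If there is none, it performs moves of tasks of $B$. As soon as a claimed edge does not lie inside $B$, it returns that edge. It returns $\bot$ when all tasks of $B$ have finished.

Section~\ref{sec:schedule} shows that a move can always be found while $B$ has an unfinished task. The order of the moves does not matter for correctness. Since an edge is examined or claimed only once, different blocks have different exits.

\begin{lemma}[Locality]\label{lem:local}
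The following hold whenever the top block $B$ has no exit.
\begin{enumerate}
\item An owned edge with lower end in $B$ lies inside $B$, and its owner is a task of $B$.
\item The front of a task of $B$ has its lower end in $B$. The path of a finished task of $B$ lies inside $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on time. Let $g$ be an owned edge with lower end in $B$, and let $B'$ be the top block at the time $g$ was claimed. By (2) at that time, $B'$ contains the lower end of $g$. Hence $B'\subseteq B$, and the owner is a task of $B$. Either $g$ lies inside $B'$ or it became the exit of $B'$. In the second case $B'\ne B$, so $g$ is a link of $B$. This proves (1).

Both branches of a task of $B$ start in $B$. By (1), we remain in $B$ as long as we climb along owned edges. All edges below the front on its branch are owned, as are all edges on the path of a finished task. This proves (2).
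\end{proof}

In particular, a tree edge returned by $\fexit(B)$ has exactly one end in $B$, as required.

\begin{lemma}[Failure Gives a Cut]\label{lem:cut}
If $\fexit(B)$ returns $\bot$, then $\rho(B)$ is a rooted cut of size $j$.
\end{lemma}
\begin{proof}
Every free edge with head in $B$ has been examined, by some block $B'\subseteq B$. It either lay inside $B'$ or became the exit of $B'$ and is now a link of $B$. So no free edge enters $B$.

Fix $i$, and let $e$ be a link of $B$. Either $e\in T_i$, or the task $(e,i)$ has finished and its path lies inside $B$ by Lemma~\ref{lem:local}. In both cases the ends of $e$ are connected in $T_i[B]$. As the links connect $B$, the graph $T_i[B]$ is connected. Since $a\notin B$, Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{Building the Next Intersection}\label{sec:expand}

Suppose that the search has ended with $R=V$. Some tasks may be unfinished, because their blocks were settled first. The next lemma covers these tasks too.

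\begin{lemma}[Triangular Order]\label{lem:order}
Fix $i$. The tasks that own an edge of $T_i$ can be ordered so that $\tau'$ precedes $\tau$ whenever $\tau'\ne\tau$ owns an edge of $P_\tau$.
\end{lemma}
\begin{proof}
Let $\phi(\tau)$ be the lowest rank of an edge owned by $\tau$. List the finished tasks in the order in which they finished, followed by the unfinished tasks in increasing order of $\phi$. Suppose that $\tau'\ne\tau$ owns $g\in P_\tau$.

If $\tau$ finished, then $g$ was already closed at that time, so $\tau'$ finished earlier. If $\tau$ is unfinished and $\tau'$ is finished, there is nothing to prove. If both are unfinished, then $g$ was never closed and never owned by $\tau$. By the definition of the front, every edge claimed by $\tau$ outranks $g$. Thus $\phi(\tau)>\rk(g)\ge\phi(\tau')$.
\end{proof}

We now define $\expand(B)$. Put $B^0=B$. If $x(B^p)$ is an edge of some $T_i$, its owner is a task $(x(B^{p+1}),i)$ for a proper descendant $B^{p+1}$ of $B^p$. A singleton has no tasks, so its exit is free. We therefore obtain a chain
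\[
B=B^0\supsetneq B^1\supsetneq\dots\supsetneq B^\ell,\qquad \ell\ge0,
\]
that stops at the first block whose exit is free. Here, and throughout the expansion, ``free'' and membership in $T_i$ refer to the start of the stage. Let $v\in B^\ell$ be the head of $x(B^\ell)$. The \emph{spine} of $B$ is the path from $B$ down to $\{v\}$ in the forest of blocks. It contains $B^0,\dots,B^\ell$. The procedure does the following.
\begin{enumerate}
\item It puts $x(B^0)$ into a new set $T_{j+1}$.
\item For $0\le p<\ell$, it replaces $x(B^p)$ by $x(B^{p+1})$ in the tree that contained $x(B^p)$.
\item It calls $\expand$ on every block that is off the spine and whose parent is on the spine.
\end{enumerate}

\begin{lemma}[Expansion]\label{lem:expand}
The last line of Algorithm~\ref{alg:stage} produces a complete $(j+1)$-intersection in $O(n)$ time.
\end{lemma}
\begin{proof}
The spines of the expanded blocks partition the forest, which gives the time bound. Every singleton is the bottom of exactly one spine. Since exits are distinct, different spines move different edges.

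\textbf{Indegrees.} The spine ending at $\{v\}$ brings in one free edge, whose head is $v$. Each other edge it touches moves from one tree to another. So the $j+1$ sets are disjoint, and every $v\ne a$ has indegree $j+1$ in their union.

\textbf{The old trees.} Each exchange in $T_i$ adds an edge $e\notin T_i$ and removes an edge owned by the task $(e,i)$. Different exchanges add different edges. Sort the exchanges by the order of their tasks in Lemma~\ref{lem:order}. Lemma~\ref{lem:exchange} then shows that the result is a spanning tree.

\textbf{The new tree.} The set $T_{j+1}$ has one edge per spine, hence $n-1$ edges. We claim that it connects every block $B$. If $B$ is not a singleton, exactly one of its children lies on the same spine as $B$. The other children are expanded, so their exits are in $T_{j+1}$. The exits of all the children join them in a cycle, and omitting one exit leaves them connected. The claim follows by induction.

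Finally, the maximal blocks are those that were on the stack when it was emptied. Their exits are all in $T_{j+1}$. Each time the stack was emptied, these exits joined its blocks in a path to the previously settled set. Hence $T_{j+1}$ connects $V$.
\end{proof}

\subsection{Scheduling the Tasks}\label{sec:schedule}

If every obstructed task simply waited for the owner of its front, many tasks could be stopped by the same long sequence of owners. That would take quadratic time. We avoid it by letting only one task, the \emph{guard}, wait directly at each edge.

An unfinished task is either \emph{ready} or \emph{asleep on} another unfinished task. New tasks are ready. Each block on the stack has a list of its ready tasks. Each task has a list of the edges it owns and a doubly linked list of the tasks asleep on it. In one \emph{step}, we take any ready task $\tau$ of the top block, compute its front $g$, and apply one of the following cases.
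\begin{enumerate}
\item \emph{There is no front.} Then $\tau$ finishes, and the tasks asleep on it become ready.
\item \emph{The edge $g$ has no owner.} Then $\tau$ claims $g$ and stays ready.
\item \emph{The edge $g$ has an owner but no guard.} Then $\tau$ becomes the guard of $g$ and sleeps on the owner.
\item \emph{The edge $g$ has a guard $\hat\tau$.} Of $\tau$ and $\hat\tau$, the one with the higher apex is the guard from now on and sleeps on the owner of $g$; ties are broken arbitrarily. The other becomes a \emph{follower} and sleeps on the guard.
\end{enumerate}
A task stops being a guard or a follower when it wakes. A guard wakes only when its edge is closed, and that edge is never a front again.

By Lemma~\ref{lem:local}, the owner in cases 3 and 4 is a task of the top block. So is $\hat\tau$, because it was a task of a block containing the lower end of $g$. Thus tasks sleep only on tasks of their own block, and those woken in case 1 belong on the ready list of the top block.

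\begin{lemma}[No Deadlock]\label{lem:deadlock}
If the top block has an unfinished task, then it has a ready task.
\end{lemma}
\begin{proof}
Otherwise the relation ``asleep on'' has a cycle. All tasks on the cycle scan the same tree. For a sleeping task $\tau$, let $g(\tau)$ be its front at the moment it last ceased to be ready. Let $\tau$ sleep on $\tau'$, both on the cycle.

If $\tau$ is a guard, then $\tau'$ claimed $g(\tau)$ before its current sleep began, so $\rk g(\tau')<\rk g(\tau)$. If $\tau$ is a follower, then $\tau'$ was the guard of $g(\tau)$ during its current sleep or an earlier one, so $\rk g(\tau')\le\rk g(\tau)$. It follows that the cycle consists of followers only.

Let $\tau$ be the task on the cycle that most recently became a follower. At that moment $\tau'$ was a guard. Since $\tau'$ is now a follower, it became one later than $\tau$, a contradiction.
\end{proof}

\begin{lemma}[Cost of the Tasks]\label{lem:steps}
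All steps of a stage take $O(jn)$ time in total.
\end{lemma}
\begin{proof}
\textbf{Number of steps.} Case 1 occurs at most once per task. Cases 2 and 3 each occur at most once per tree edge. Each occurrence of case 4 creates a follower, so it suffices to show that a task becomes a follower at most twice.

Suppose that $\tau$ becomes a follower of $\tau'$ at the edge $g$. Both paths contain $g$, and the apex of $\tau'$ is at least as high as that of $\tau$. Hence $P_{\tau'}$ contains the part of $\tau$'s branch from $g$ upward. The task $\tau$ wakes only when $\tau'$ finishes, and then this part is closed. The edges below $g$ on the branch were already closed or owned by $\tau$. So $\tau$ never again takes a step with its front on this branch. There are only two branches.

\textbf{Time per step.} Apply Lemma~\ref{lem:ds} to each $T_i$. We compute the apex of a task when it is created, and we mark an edge when it is closed. A task treats its branches in decreasing order of rank and keeps a cursor, initially at the bottom of the first branch. Edges behind the cursor are closed or owned by the task, and the task owns no edge ahead of the cursor.

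To find the front, move the cursor to the highest vertex reachable along marked edges. If this vertex is strictly below the apex, its parent edge is the front. Otherwise the branch is exhausted, and we continue from the bottom of the second branch or conclude that there is no front. After a claim, the cursor moves up one edge. Apart from marking, which happens at most once per edge, a step uses $O(1)$ operations of Lemma~\ref{lem:ds}. Waking a task is charged to the step that put it to sleep.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:stage}]
\textbf{Correctness.} By Lemmas~\ref{lem:deadlock} and~\ref{lem:steps}, every call to $\fexit$ terminates. After a call returns $\bot$, the next call finds the newly inserted edge. So there are at most two calls per block. The algorithm waits for an insertion only while it holds a rooted cut of size $j$, by Lemma~\ref{lem:cut}. When it leaves the loop, Lemma~\ref{lem:expand} gives a complete $(j+1)$-intersection, and by Lemma~\ref{lem:count} no rooted cut of size $j$ remains.

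\textbf{Runtime.} The top block is a suffix of the array of visited vertices, so membership takes $O(1)$ time. Each unvisited vertex, and each block on the stack, has a list of the unexamined free edges whose head it contains. A merge concatenates lists in $O(1)$ time per child and creates at most $j$ tasks per child. Each free edge is examined at most once, and Lemma~\ref{lem:steps} bounds the work on tasks.

An inserted edge whose head is settled plays no part until the next stage. Any other inserted edge is appended to the appropriate list. To find the block containing its head, we apply Lemma~\ref{lem:ds} to a path on the array positions, marking the edges between consecutive positions of the same block. This costs $O(1)$ amortized time per insertion.

\textbf{Reporting the cut.} Each block also has a list of edges of $T$ with head in the block, and these lists are concatenated in merges. To report $B$, we delete from its list all edges that lie inside $B$. The $j$ remaining edges form $\rho(B)$. Each edge is deleted at most once and each block is reported at most once, so reporting takes $O((j+1)n)$ time in total.
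\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j=0,1,\dots,k-1$, run stage $j$ to completion on $G$ and then on $G^{\mathrm{rev}}$. Whenever one of these runs waits, all rooted cuts of both graphs have size at least $j$ by Lemma~\ref{lem:count}. Hence $\lambda\ge j$, and the reported cut of size $j$ is a global minimum cut. We take $S$ to be the reported block. If all stages complete, then $\lambda\ge k$.

Stage $j$ starts only if $j\le\lambda$. In that case $j(n-1)\le m$, so the stage takes $O(m)$ time. The total is $O(m\min\{k,\lambda+1\})$.
\end{proof}

\section{Equivalence with Online Matrix-Vector Multiplication}

We now prove Theorem~\ref{thm:omv}. Section~\ref{sec:lower} gives the reduction from OMv. Section~\ref{sec:oracle} turns an OMv algorithm into a tool for graph search, and Section~\ref{sec:dense} combines this tool with Section~\ref{sec:stage}. A simple directed graph may contain antiparallel edges. The notation $\Ot$ hides factors polylogarithmic in $n$.

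\subsection{From OMv to Minimum Cut}\label{sec:lower}

In the OuMv problem we are given an $N\times N$ Boolean matrix $M$ and must compute $u^\top Mv$ online for $N$ pairs of vectors. A truly subcubic algorithm for OuMv yields one for OMv~\cite{HKNS15}. The next lemma adapts Dahlgaard's reduction~\cite{Dah16} for incremental matching and flow.

\begin{lemma}\label{lem:lower}
Let $3\le k\le N$ and $n\ge6N$. One can answer $q=\lfloor(k-1)/2\rfloor$ OuMv queries by maintaining $\min\{\lambda,k\}$ in a simple $n$-vertex directed graph under $O(N^2+kn)$ insertions.
\end{lemma}
\begin{proof}
Take disjoint sets $K\ni s$ and $K'\ni t$ of $k+1$ vertices each. Add a vertex for each row and each column of $M$, vertices $y_p,z_p$ for $1\le p\le q$, and enough further vertices to reach $n$. First insert, as \emph{padding}, every edge whose head is in $K$ or whose tail is in $K'$.

Suppose that fewer than $k$ edges leave a set $Y$ with $\emptyset\ne Y\ne V$. Then $Y$ splits neither of the cliques $K$ and $K'$. It cannot avoid $K$, since each of its vertices would send $k+1$ edges to $K$. It cannot contain $K'$, since each vertex outside it would receive $k+1$ edges from $K'$. So $K\subseteq Y\subseteq V\setminus K'$. No padding edge leaves a set of this form. Hence $\min\{\lambda,k\}=\min\{f,k\}$, where $f$ is the maximum $s$--$t$ flow value on the other edges.

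Insert an edge from row $r$ to column $c$ whenever $M_{rc}=1$. For the $p$th query $(u,v)$, insert $(s,y_p)$ and $(z_p,t)$, edges from $y_p$ to the rows in $u$, and edges from the columns in $v$ to $z_p$. Read off $f$, and then insert $(y_p,t)$ and $(s,z_p)$.

The value read is $2(p-1)+u^\top Mv$, which is less than $k$. Indeed, the earlier queries supply $2(p-1)$ disjoint paths of length two. If $u^\top Mv=1$, one more path passes through $y_p$ and $z_p$, and all edges out of $s$ are used. Otherwise the edges $(s,y_{p'})$ and $(z_{p'},t)$ with $p'<p$ separate $s$ from $t$.
\end{proof}

Now let $kn\le m\le n^2$ and $k=m^{\Omega(1)}$. Apply the lemma with $N=\lfloor\sqrt m/6\rfloor$ and threshold $\min\{k,N\}=\Theta(k)$. Then $O(N/k)$ instances with $O(m)$ insertions each answer all $N$ queries. Errors are controlled by majority votes. For $0<\varepsilon\le1$, total update time $O(k^{1-\varepsilon}m)$ would thus solve OuMv in time $\Ot(N^3/k^\varepsilon)$, which is truly subcubic. The case $m=n^2$ is the ``only if'' direction of Theorem~\ref{thm:omv}(b).

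\subsection{Finding Unvisited Neighbors}\label{sec:oracle}

Assume that OMv can be solved with probability $2/3$ in total time $O(N^3/\psi(N))$, where $1\le\psi(N)\le N$. Ignoring rounding, set
\[
\beta=n^{\alpha/4},\qquad \sigma=\beta^2,\qquad b=\psi(\beta)^{1/2},\qquad \beta'=b^{1/2},\qquad \gamma=\psi(\beta')^{1/3}.
\]
Then $\gamma\le\beta'\le b\le\beta\le n^{1/4}$. Let $M$ be an $n\times n$ Boolean matrix. The \emph{neighbors} of a row are the columns in which it has a one.

\paragraph*{Indexing a set of columns.}
For $L\in\{\beta,\beta'\}$, divide the columns into groups of size $L$. Given a set $U$ of columns, $\idx_L(U)$ lists for every row the groups in which that row has a neighbor in $U$. Afterwards, a row with $d$ neighbors in $U$ can enumerate them in $O(1+\min\{n,Ld\})$ time.

We implement this by the usual tiling argument (cf.~\cite{HKNS15,Liu24}). Cut $M$ into $L\times L$ tiles, run $O(\log n)$ copies of the OMv algorithm on each tile, and take majorities. Restart a tile after $L$ vectors, and whenever one of its entries changes. In the amortized sense, initialization costs $\Ot(n^2L)$, changing an entry costs $\Ot(L^3)$, and $\idx_L$ costs $\Ot(n^2/\psi(L))$. Correct answers are unique, so our queries are independent of the coins of these copies up to the first error. Hence all answers are correct with high probability.

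Each of our matrices will undergo $O(n^2)$ changes. Its initialization and changes cost
\begin{equation}\label{eq:changes}
\Ot(n^2\beta^3)=\Ot(kn^2/\gamma).
\end{equation}

\paragraph*{Sessions.}
During a \emph{session}, $M$ is fixed and all columns are initially \emph{live}. A session consists of $O(n)$ online operations. An operation either deletes a live column or is a query $\nbr(v)$, which returns a live neighbor of row $v$ or reports that there is none.

\begin{lemma}\label{lem:session}
With high probability, a session can be served in $\Ot(n^2/\gamma)$ amortized time.
\end{lemma}

We cannot afford to index the live columns after every deletion, so an index may list many neighbors that have since been deleted. We deal with this by predicting where those neighbors will be.

A \emph{test at threshold $\theta$} on an array of $\ell$ bits answers \emph{small} if there are at most $\theta$ ones, and \emph{large} if there are more than $2\theta$. In between, either answer is allowed. By a Chernoff bound, $\Ot(1+\ell/\theta)$ fresh random probes suffice with high probability. We assume from now on that all tests are correct.

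\begin{lemma}[Prediction]\label{lem:predict}
Given a set $A$ of rows and a set $U$ of columns, we can find in $\Ot(n\sigma)$ time a set $W\subseteq U$ of size $\Ot(n/\gamma)$ with the following property. For every $Z\subseteq U$, among the rows of $A$ with at most $n/(4\sigma)$ neighbors in $U\setminus Z$, all but $\Ot(\gamma|Z||A|/n)$ have at most $4n/\sigma$ neighbors in $U\setminus W$.
\end{lemma}
\begin{proof}
Assume $A\ne\emptyset$. Let $h=\lfloor\log_2\sigma\rfloor$, $d_p=n/2^p$, $\theta_p=\gamma d_p|A|/n$ and $W_0=\emptyset$. For $p=0,\dots,h$, let $A_p$ consist of the rows of $A$ whose number of neighbors in $U\setminus W_p$ tests small at threshold $d_p$. If $p<h$, obtain $W_{p+1}$ from $W_p$ by adding the columns of $U\setminus W_p$ whose number of neighbors in $A_p$ tests large at threshold $\theta_p$. Return $W=W_h$. Each test takes $\Ot(\sigma)$ time.

The submatrix $A_p\times(U\setminus W_p)$ has at most $2d_p|A|$ ones. So at most $2n/\gamma$ columns are added in each iteration.

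Fix $Z$, and consider only rows with at most $n/(4\sigma)$ neighbors in $U\setminus Z$. Such a row in $A_p\setminus A_{p+1}$ has more than $d_p/2$ neighbors in $U\setminus W_{p+1}$. Since $d_p\ge n/\sigma$, more than $d_p/4$ of them are in $Z\setminus W_{p+1}$. Each column of $Z\setminus W_{p+1}$ has at most $2\theta_p$ neighbors in $A_p$. Hence there are at most $8\gamma|Z||A|/n$ such rows for each $p$. Finally, $A_0=A$, and every row of $A_h$ has at most $2d_h\le4n/\sigma$ neighbors in $U\setminus W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:session}]
Let $U$ denote the current set of live columns. Divide the session into \emph{rounds} of $n/b$ deletions and, independently, into \emph{epochs} of $n/\gamma^2$ deletions.

\textbf{Periodic work.} At the start of an epoch, call $\idx_{\beta'}(U)$. At the start of a round, test at threshold $2n/b$ the number of live neighbors of each row that is not yet in a batch. The rows that test small form the \emph{batch} $A$ of this round. They have at most $4n/b$ live neighbors from now on. Rows still in no batch have more than $n/b$ live neighbors throughout the round. Let $U_A$ be the current set $U$, compute $W_A$ by applying Lemma~\ref{lem:predict} to $A$ and $U_A$, and call $\idx_\beta(U_A\setminus W_A)$. The total cost of this work is
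\[
\Ot\Bigl(\gamma^2\cdot\frac{n^2}{\gamma^3}+b\cdot\Bigl(n\sigma+\frac{n^2}{b^2}\Bigr)\Bigr)=\Ot(n^2/\gamma).
\]

\textbf{Queries.} To answer $\nbr(v)$, probe $O(\sigma\log n)$ random columns and return a live neighbor if one is found. These probes cost $\Ot(n\sigma)$ over the session. If none is found, then with high probability $v$ has at most $n/(4\sigma)$ live neighbors, and so it belongs to some batch $A$. We then compute the list of all its live neighbors. This happens once per row: the present query and all later ones for $v$ are answered from the list, discarding deleted columns as we meet them.

If $A$ was formed before the current epoch began, we use the index of the epoch. This takes $O(\beta'n/b)=O(n/\gamma)$ time.

Otherwise we scan $W_A$ and use the index of $U_A\setminus W_A$. To bound the cost, fix $A$ and let $Z$ be the set of columns of $U_A$ that are deleted during the epoch in which $A$ was formed. Then $|Z|\le n/\gamma^2$. Every row of $A$ treated in this way has at most $n/(4\sigma)$ neighbors in $U_A\setminus Z$, since these columns are still live when its list is computed. By Lemma~\ref{lem:predict}, all but $\Ot(|A|/\gamma)$ of these rows cost $O(|W_A|+\beta n/\sigma)=\Ot(n/\gamma)$ each. The exceptions cost $O(n)$ each. The batches are disjoint, so the total is $\Ot(n^2/\gamma)$.
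\end{proof}

\subsection{From Minimum Cut to OMv}\label{sec:dense}

\begin{lemma}\label{lem:faststage}
In a simple graph, stage $j$ can be run in $O((j+1)n)+\Ot(n^2/\gamma)$ time, plus $O(1)$ amortized time per insertion. The cost~\eqref{eq:changes} is paid once for all stages.
\end{lemma}
\begin{proof}
Call a free edge \emph{old} if it is present when the stage begins, and set $M_{vu}=1$ if $(u,v)$ is old. We update $M$ between stages. An edge that stops being free never becomes free again, so there are $O(n^2)$ changes overall. The stage uses one session, in which the live columns are the unvisited vertices. Tree edges and newly inserted edges are handled as before. Old edges are no longer all placed on the lists of unexamined edges. Instead we do two things.

First, when $v$ is visited, we list only one old edge into $v$: the one whose tail was visited earliest, if any tail has been visited. To find it, cut the array of visited vertices into chunks of length $n/\gamma$ and call $\idx_\beta$ on each chunk when it fills up. Then scan the first full chunk that contains a neighbor of row $v$, or the last, partial chunk if there is none. This costs $\Ot(\gamma n^2/b^2+n^2/\gamma)=\Ot(n^2/\gamma)$ per stage.

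Second, each block keeps a list of its vertices that are not yet \emph{exhausted}. Before turning to tasks, $\fexit$ calls $\nbr(v)$ on these vertices in turn. If it obtains a neighbor $u$, it returns the edge $(u,v)$. Otherwise $v$ is exhausted and leaves the list. There are $O(n)$ such calls.

Free exits still enter their blocks. Exits are still distinct, because an edge found by $\nbr$ is on no list and its tail is visited immediately. It remains to check, for Lemma~\ref{lem:cut}, that no old edge $(u,v)$ enters $B$ when $\fexit(B)$ returns $\bot$. Suppose one does. Since $v$ is exhausted, $u$ has been visited. As $B$ is a suffix of the array, $u$ precedes all of $B$. So an old edge into $v$ was listed, and its tail also precedes $B$. But every listed edge with head in $B$ has been examined and therefore lies inside $B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omv}]
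We give an algorithm with total time $\Ot(kn^2/\sqrt\gamma)$. Let $k_0=n/\sqrt\gamma$.

\textbf{Low connectivity.} Run the stages $j<\min\{k,k_0\}$ on $G$ and $G^{\mathrm{rev}}$ as in the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:faststage}, each costs $\Ot(n^2/\sqrt\gamma)$.

\textbf{High connectivity.} Suppose that $\lambda$ reaches $k_0<k$. We use the dominating-set argument of Matula~\cite{Mat87} and Mansour and Schieber~\cite{MS89}. We describe it for rooted cuts of $G$; the reverse graph is symmetric.

Every vertex now has at least $k_0$ in-neighbors. With high probability, a random set $D$ of $\Ot(\sqrt\gamma)$ vertices contains an in-neighbor of every vertex, and insertions preserve this property. Let $\mu$ be the current minimum indegree in $V\setminus\{a\}$, and let $\rho(X)$ be a rooted cut of size less than $\mu$. If $|X|\le\mu$, simplicity would give $|\rho(X)|\ge|X|(\mu-|X|+1)\ge\mu$. So $|X|>\mu>|\rho(X)|$, and some vertex of $X$ has all its in-neighbors in $X$. Hence $X$ meets $D$. It therefore suffices to maintain the indegrees and, for each $d\in D\setminus\{a\}$, a minimum $a$--$d$ cut up to value $k$.

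For each $d$ we use augmenting paths, as in~\cite{GK18}. Search the residual graph from $a$, with one session on its adjacency matrix. Edges inserted since the search began are kept in ordinary adjacency lists. While the search is stuck, the visited set is a side of a minimum $a$--$d$ cut. The search resumes when an inserted edge leaves this set. When it reaches $d$, augment, update the matrix, and start a new search unless the flow has value $k$. There are at most $k$ sessions and $O(m+kn)=O(n^2)$ entry changes. By Lemma~\ref{lem:session} and~\eqref{eq:changes}, each $d$ costs $\Ot(kn^2/\gamma)$. The total over $D$ is $\Ot(kn^2/\sqrt\gamma)$.

\textbf{Choice of $\psi$.} Larsen and Williams~\cite{LW17} solve OMv in randomized time $N^3/2^{\Omega(\sqrt{\log N})}$. With their algorithm, $\log b=\Omega(\sqrt{\log n})$ and $\log\gamma=\Omega((\log n)^{1/4})$. This proves (a). If $\psi(N)=N^\delta$ is achievable, then $\gamma=n^{\alpha\delta^2/48}$, which proves the ``if'' direction of (b). The other direction was shown in Section~\ref{sec:lower}.
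\end{proof}

\end{document}
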